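\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\h}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[A no-go theorem for all limits of Thompson's group]{A no-go theorem for all limits of Thompson's group on a periodic quantum spin chain.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones showed that the rotations by $2^{-m}$ tend weakly to zero on the semicontinuous limit of certain Temperley-Lieb spin chains. We prove an exponential estimate for the coefficients of every element of Thompson's group $T$. For all loop parameters but one it follows that any sequence in $T$ approximating a homeomorphism not in $T$ tends weakly to zero, and that the weak closure of the representation is countable. For a general symmetric trivalent vertex with one-dimensional two-point space, countability is decided by the value of a single diagram, the cube.
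\end{abstract}
\maketitle

\section{Introduction}
This paper concerns Jones' attempt to obtain a conformal field theory from the block spin renormalization of a cyclic quantum spin chain. The construction in \cite{nogo} starts from:

1) a positive definite planar algebra $\mathcal P=(P_n)$ with an annular Hilbert representation $V=(V_n)$;

2) an element $R\in P_3$ which is an isometry from one string to two.

It produces a Hilbert space $\h$, the semicontinuous limit, in which the spaces $\h_k\cong V_{2^k}$ have dense union, and a unitary representation $\pi$ of Thompson's group $T$ on $\h$. The hope was to represent $\mathrm{Diff}^+(S^1)$ by limits of operators $\pi(g_n)$.

Write $\rho_r\in T$ for rotation by a dyadic rational $r$. The no-go theorem of \cite{nogo} says that $\pi(\rho_{2^{-m}})\to0$ weakly for quantum $SO(3)$, when the Temperley-Lieb parameter is $\delta=2$ or $\delta=2\cos\pi/n$ with $7\le n\le20$. Larger $n$ and the full limit $r\to0$ were left open. Kliesch and K\"onig \cite{KK} used the same sequence to prove discontinuity for almost every $R$ in a tensor planar algebra. These results leave room for other approximating sequences, and nonzero weak limits outside $\pi(T)$ do exist (\cite{wys},\cite{A}).

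We will treat all sequences at once. Suppose that $\dim P_2=1$, as it is for quantum $SO(3)$. We define a combinatorial complexity $\ell(g)$ for $g\in T$, and a number $0<\kappa\le1$ obtained by placing $R$ and $R^*$ at the vertices of a cube. Theorem \ref{decay} says that, for any $R$ and $V$,
$$|\langle\pi(g)\xi,\eta\rangle|\le\kappa^{\ell(g)/240-2^{k-2}}\|\xi\|\|\eta\|\qquad(g\in T,\ k\geq2,\ \xi,\eta\in\h_k).$$
The complexity of $\rho_r$ is the denominator of $r$ (if that is at least $4$). So if $\kappa<1$ we get Jones' theorem and the limit $r\to0$, with a rate. We also get $\pi(g_n)\to0$ weakly whenever $g_n$ converges to a homeomorphism which is not in $T$.

Call $R$ \emph{symmetric} if it is self-adjoint and rotation invariant. For symmetric $R$ and loop parameter greater than one, Theorem \ref{closure} shows that
$$\text{the weak closure of }\pi(T)\text{ is countable}\iff\kappa<1.$$
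When it is countable, the only unitaries among the limits are the $\pi(g)$ themselves, so no choice of approximations yields even a nontrivial one-parameter group. For quantum $SO(3)$ this happens for every $\delta\ge2$ and every $\delta=2\cos\pi/n$, $n\ge5$, with the single exception $n=6$.

Exponential decay in $\ell$ is the correct order, but the constant $240$ is not meant to be sharp. We do not settle countability for non-symmetric $R$. When $\dim P_2>1$ we prove less: vanishing at diffeomorphisms, for the generic class of \cite{KK} (Theorem \ref{tensor}).

\emph{Except in section \ref{tensors} we assume $\dim P_2=1$. Homeomorphisms preserve orientation and their convergence is uniform. Our planar algebra conventions are in the appendix.}

\section{A complexity function on Thompson's group $T$.}
\subsection{The graph of an element.}\label{graphs}
The \emph{standard} intervals $[j2^{-n},(j+1)2^{-n}]$, $n\ge1$, of $\mathbb R/\mathbb Z$ are the vertices of a planar trivalent tree $\mathcal T$. Each is joined to its two halves, and the two \emph{roots} $[0,\frac12]$ and $[\frac12,1]$ are joined to each other. A partition $\mathcal I$ of the circle into standard intervals of length at most $\frac14$ determines the finite subtree $S_{\mathcal I}$ of intervals strictly containing a member of $\mathcal I$. It has one loose leg for each member of $\mathcal I$. For the partition into $2^k$ equal parts we write $S_k$. This tree has $2^k-2$ vertices.

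An element $g\in T$ maps the members of some $\mathcal I$ affinely onto those of some $\mathcal J$ (see \cite{CFP}). Draw $S=S_{\mathcal I}$ in the southern hemisphere and $S'=S_{\mathcal J}$ in the northern, and join corresponding legs by edges across the equator, called \emph{rungs}. The result is a \emph{graph of $g$}. With its roots it determines $g$. Each face contains one arc of the equator. There is a smallest graph of $g$, and the others are obtained from it by repeatedly inserting bigons in rungs.

Let $\rho=\rho_{1/2}$ and let $a\in T$ send $[0,\frac14],[\frac14,\frac12],[\frac12,1]$ to $[0,\frac12],[\frac12,\frac34],[\frac34,1]$. These generate the usual copy $\Gamma$ of $PSL_2(\mathbb Z)$ in $T$, which acts simply transitively on the oriented edges of $\mathcal T$. Multiplying $g$ on the right or left by an element of $\Gamma$ just moves the roots of $S$ or $S'$. The elements $a^2$ and $\rho a^2\rho$ generate the congruence subgroup $\Gamma(2)$, which is normal of index $6$.

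\subsection{Blocks.}
Call an edge of $S$ and an edge of $S'$ \emph{twins} if they lie between the same two faces, or equivalently if they divide the set of rungs in the same way. In a planar tree with legs and no bivalent vertices, two regions share at most one edge or leg. So two faces share at most one edge unless they share a pair of twins.

Cut a pair of twins and, on each side, join the two loose ends by a \emph{new} rung. We get two graphs, each made of two trees joined by rungs, whose twins are the remaining twins of the original. Cutting all twins breaks the graph into \emph{blocks}. The blocks are the nodes of a tree with one edge for each pair of twins. A block with only two vertices is \emph{trivial}. In a nontrivial block every face has at least three sides, since the two edges leaving a bigon would be twins.

\begin{definition}
A face is \emph{flat} if it is bounded by two rungs and one edge from each tree. For a nontrivial block $B$ let $\ell(B)$ be the number of its faces which are not flat. The \emph{complexity} $\ell(g)$ is the sum of the $\ell(B)$ over the nontrivial blocks of a graph of $g$.
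\end{definition}

Inserting a bigon only adds a trivial block. So $\ell(g)$ is well defined, and it depends only on $\Gamma g\Gamma$. Every nontrivial block has $\ell(B)\ge1$, since some vertex carries two rungs.

\begin{proposition}\label{rotation}
If $r=b/q$ with $b$ odd and $q=2^m\ge4$, then $\ell(\rho_r)=q$.
\end{proposition}
\begin{proof}
Take $S=S'=S_m$ and index the faces by the points $j/q$ of the source. Edges of $S$ border only faces with $j$ even, and edges of $S'$ only faces with $j+b$ even. So there are no twins and no flat faces.
\end{proof}

\begin{lemma}\label{count}
Let $N(B)$ be the number of faces of a nontrivial block $B$ which are not quadrilaterals. Then $\ell(B)\le6(N(B)+1)$.
\end{lemma}
\begin{proof}
The dual of $B$ is a triangulation of the sphere without loops or multiple edges. Let $v$ be a quadrilateral of $B$ which is not flat. Its two rungs meet at a vertex, so $v$ and its neighbours $u,w$ along the equator form a triangle of the dual. Let $u^-$ be the other equatorial neighbour of $u$, and suppose that $u,w,u^-$ are all quadrilaterals.

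Let $uv\alpha$, $vw\beta$, $wu\gamma$ be the triangles next to $uvw$. Since $u,v,w$ have degree $4$, the vertices $\alpha,\beta,\gamma$ are distinct and $v\alpha\beta$, $w\beta\gamma$, $u\gamma\alpha$ are triangles. Now $u^-$ is $\alpha$ or $\gamma$ and has degree $4$, so $\alpha\beta\gamma$ is a triangle too. These eight triangles close up to an octahedron, and $B$ is a cube.

So either $B$ has six faces, or every non-flat face is within two steps along the equator of a non-quadrilateral. Thus $\ell(B)\le\max(6,5N(B))$.
\end{proof}

\subsection{Elements of bounded complexity.}
A \emph{chain} of length $m$ is a sequence of rungs $u_iu_i'$, $0\le i\le m$, where $u_0\cdots u_m$ is a path in $S$, $u_0'\cdots u_m'$ is a path in $S'$, and neither path contains a root. Its vertices and rungs with $0<i<m$ are \emph{inner}. It is \emph{straight} if consecutive rungs always bound a flat face. It is a \emph{twin chain} if $u_iu_{i+1}$ and $u_i'u_{i+1}'$ are always twins.

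The two paths of a twin chain run along a cylinder and divide it into two strips, and each inner rung crosses one strip. A \emph{turn} is a pair of consecutive rungs not bounding a flat face; for inner rungs this means that they cross different strips. A twin chain is \emph{essential} if its twins separate the roots of $S$ from those of $S'$.

\begin{lemma}\label{chains}
For each $L$ there is an $M$ with the following property. If $\ell(g)\le L$, the smallest graph of $g$ contains at most $M$ disjoint chains, each straight or twin, which cover all but at most $M$ vertices.
\end{lemma}
\begin{proof}
``Bounded'' will mean bounded in terms of $L$. There are at most $L$ nontrivial blocks. A trivial block which is a leaf of the tree of blocks is a bigon of the graph, so by minimality it contains a root. Hence the tree of blocks has at most $L+4$ leaves. It follows that the nontrivial blocks and the trivial blocks of degree other than $2$ are bounded in number and in total degree. Each remaining block has one original rung, and these rungs form boundedly many twin chains.

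In the nontrivial blocks, discard the new rungs and the rungs bordering a non-flat face. There are boundedly many of these. The other rungs have no vertex in common, since two rungs at a vertex border a non-flat face. They fall into boundedly many runs along the equator, in which consecutive rungs bound flat faces of the original graph. Each tree of a block has fewer vertices than the block has rungs, so these runs miss boundedly many vertices. Finally discard from all the chains the rungs ending at a root.
\end{proof}

\begin{proposition}\label{homeo}
If $g_n\in T$ converges to a homeomorphism $h\notin T$, then $\ell(g_n)\to\infty$.
\end{proposition}
\begin{proof}
First consider one chain in a graph of $g$. The rung at an inner vertex $u_i$ corresponds to a half of $u_i$. So one of $u_{i\pm1}$ is the other half and one is the parent of $u_i$. Thus the lengths $|u_i|$ either halve at every step or double at every step, and the same holds for the $|u_i'|$. Suppose both halve. Then the cyclic order of the rungs $i-1,i,i+1$ decides whether rung $i$ is the left or the right half, for $u_i$ and $u_i'$ alike. Hence in this case $g$ agrees on $u_1\setminus u_m$ with the affine map of $u_1$ onto $u_1'$.

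Now suppose $\ell(g_n)$ is bounded along a subsequence and apply Lemma \ref{chains}. Passing to a further subsequence and forgetting chains of bounded length, we may assume that the lengths of all the chains tend to infinity. Call a vertex of $S$ a \emph{node} if it is not an inner vertex of a chain. There are boundedly many nodes. So we may assume that they consist of a set $U$ of intervals independent of $n$, and intervals whose lengths tend to zero. For large $n$ the parent of a non-root $u\in U$ is a node, since otherwise $u$ would be the small end of a long chain. Hence $U=S_{\mathcal I}$ for a partition $\mathcal I$.

Let $I\in\mathcal I$ and let $n$ be large. If $I$ is not a vertex of $S$, then $g_n$ maps it affinely onto a standard interval. Otherwise $I=u_1$ for a chain with $u_0\in U$. Then $g_n$ maps a half of $I$ onto a half of $u_1'$. As $h$ is a homeomorphism, $|u_1'|$ is bounded below, so the $|u_i'|$ halve. By the first paragraph $g_n$ agrees with the affine map of $I$ onto $u_1'$ outside an interval whose length tends to zero.

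Only finitely many standard intervals have length above a given positive number. So $h$ maps each $I\in\mathcal I$ affinely onto a standard interval. Thus $h\in T$, a contradiction.
\end{proof}

\section{Estimates for the action of $T$ on the semicontinuous limit.}
\subsection{How to compute coefficients.}\label{coefficients}
We recall the construction of \cite{nogo}. To a partition $\mathcal I$ attach the space $V_{|\mathcal I|}$. When an interval is halved, apply $R$ to the corresponding string. The completed direct limit is $\h$, and $\h_k$ is the space of the partition into $2^k$ equal parts, $k\ge1$. If $g$ maps $\mathcal I$ onto $\mathcal J$ as in \ref{graphs}, then $\pi(g)$ carries the space of $\mathcal I$ to that of $\mathcal J$, string by string.

Let $\xi,\eta\in\h_k$ with $k\ge2$. Take a graph of $g$ in which both trees contain $S_k$, and call the two copies of $S_k$ the \emph{bases}. Replace the bases by holes, and label the other vertices of $S$ by $R$ and those of $S'$ by $R^*$. This gives an annular tangle $D$, and by definition
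$$\langle\pi(g)\xi,\eta\rangle=\langle D\xi,\eta\rangle .$$
For a vector in $\h_1$ the hole is made at the midpoint of the edge joining the roots.

\subsection{The cube.}
Let $d$ be the loop parameter. By a \emph{vertex} we now mean $R$ or $R^*$ in any of its three rotations. By (\ref{oneinput}), a vertex is an isometry whichever leg is taken as input.

\begin{definition}
Put $R$ in one octant of the sphere with one leg meeting each side, and reflect in the three coordinate planes, applying $*$ at each reflection. The value of the resulting labelled cube, divided by $d$, is denoted $\kappa$. We put $\lambda=\kappa^{1/4}$.
\end{definition}

Let $v\in\Hom(1,2)$ be a vertex, and let $x_v\in\Hom(2,2)$ be the projection $vv^*$ turned through a right angle. It is an isometry followed by a coisometry, so $\|x_v\|\le1$. Also
\begin{equation}\label{norms}
\|x_v\|_2^2=\Tr(vv^*)=d,\qquad\|x_v\|_4^4=\Tr((x_v^*x_v)^2)=\kappa d .
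\end{equation}
For the second equation, the diagram of $\Tr((x_v^*x_v)^2)$ is obtained from $v$ by reflecting across its three legs in turn. This is the cube, whichever vertex $v$ is. It follows that $0<\kappa\le1$, with equality exactly when $x_v$ is a partial isometry.

The next lemma is an endpoint of the Hausdorff-Young inequality of Jiang, Liu and Wu \cite{JLW}.

\begin{lemma}\label{HY}
If $\hat y$ is $y\in\Hom(2,2)$ turned through a right angle, then $\|\hat y\|\le\|y\|_1/d$.
\end{lemma}
\begin{proof}
Factor $y$ into two elements whose $2$-norms are both $\|y\|_1^{1/2}$. After the turn they stand side by side, joined by two strings. Read the left one as $u\in\Hom(1,3)$ and the right one as $w\in\Hom(3,1)$. Then $\hat y=(1\otimes w)(u\otimes1)$, and (\ref{oneinput}) applies to $u$ and $w^*$.
\end{proof}

For $y\in P_m$ let $\|y\|_*$ be the largest operator norm of $y$ over all divisions of its boundary points into a nonempty interval of inputs and a nonempty interval of outputs. A vertex has $\|v\|_*=1$.

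\begin{lemma}\label{polygon}
\begin{enumerate}[(i)]
\item Let $c\in\Hom(j,2)$ be a path of $j$ vertices whose two ends are the outputs and whose other legs, all on one side, are the inputs. Then $\|c\|\le1$, and $\|c\|\le\lambda$ if $j\ge3$.
\item Let $y\in P_m$ be a polygon of $m$ vertices with its legs outside. If $m=3$ or $m\ge5$, then $\|y\|_*\le\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The operator $c$ is an isometry followed by coisometries. The diagram of $cc^*$ is a ladder on its side, namely a product $x_{v_1}\cdots x_{v_j}$ turned through a right angle. For $j\ge3$, Lemma \ref{HY}, H\"older's inequality and (\ref{norms}) give
$$\|c\|^2\le d^{-1}\|x_{v_1}\|_2\|x_{v_2}\|_4\|x_{v_3}\|_4=\sqrt\kappa .$$

(ii) With $j$ inputs, $y=c'^*c$ for paths $c,c'$ as in (i) with $j$ and $m-j$ vertices. If $m\ge5$, one of them has at least three. If $m=3$, then by (\ref{oneinput}) $\|y\|_*^2=\|y\|_2^2/d$. The diagram of $\|y\|_2^2$ is a triangular prism, of the form $\Tr(x_{v_1}x_{v_2}x_{v_3})$, so the same estimate applies.
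\end{proof}

\subsection{Networks.}
\begin{definition}
A \emph{network} is a connected graph on the sphere with two distinguished vertices $s\ne t$, the \emph{poles}, whose other vertices are labelled by elements of $\mathcal P$, and in which the corners at each vertex belong to distinct faces.
\end{definition}

The condition on corners excludes loops and cut vertices. Making holes at the poles gives an operator $D:V_{\deg s}\to V_{\deg t}$, defined up to rotations, which are unitary.

\begin{lemma}\label{sweep}
$\|D\|\le\prod\|y\|_*$, the product being over the labels $y$.
\end{lemma}
\begin{proof}
In a connected graph without cut vertices, the vertices can be listed as $s=v_0,v_1,\dots,v_n=t$ so that each $v_j$ with $0<j<n$ has an earlier and a later neighbour \cite{LEC}. Every initial or final segment of the list then spans a connected subgraph.

We grow a disc from $s$. Suppose it contains $v_0,\dots,v_{j-1}$ and the edges between them, and meets other edges only in initial segments, with $j<n$. The edges from the disc to $v_j$ cut its exterior into regions. The connected graph on $v_{j+1},\dots,v_n$ lies in one region, and every other edge leaving the disc or $v_j$ goes to that graph. So the edges from the disc to $v_j$ are consecutive, both around the disc and around $v_j$.

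We may therefore enlarge the disc over $v_j$. This applies the label $y$ of $v_j$ to consecutive strings, with at least one input and one output, which is an operator of norm at most $\|y\|_*$. At the end all the strings go directly to $t$.
\end{proof}

Suppose now that all labels are $R$ or $R^*$. Call a face \emph{good} if it contains no pole, has three or at least five sides, and shares at most one edge with each other face.

\begin{proposition}\label{good}
If a network has $N$ good faces, then $\|D\|\le\lambda^{N/5}$.
\end{proposition}
\begin{proof}
By the five colour theorem we can choose at least $N/5$ good faces, no two sharing an edge. Their vertices are trivalent, so they are disjoint. Shrink each to a point, labelled by the corresponding polygon. The corners at such a point correspond to the sides of the polygon, so they lie in distinct faces. We thus have a network for the same operator. Apply Lemmas \ref{sweep} and \ref{polygon}(ii).
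\end{proof}

\begin{lemma}\label{block}
Let $B$ be a labelled block, with value $Z(B)$. Let $D$ be the network obtained by placing poles at the midpoints of two distinct edges. Then $\|D\|$ and $|Z(B)|/d$ are at most $1$. If $B$ is nontrivial they are at most $\lambda^{(N(B)+1)/10}$.
\end{lemma}
\begin{proof}
For $V=\mathcal P$ and the normalised cup $\Omega\in P_2$ we have $\langle D\Omega,\Omega\rangle=Z(B)/d$. So it suffices to bound $\|D\|$. Lemma \ref{sweep} gives $\|D\|\le1$.

Let $B$ be nontrivial. At most four faces contain a pole, so $\|D\|\le\lambda^{(N(B)-4)/5}$. Next, two edges of $B$ cannot lie between the same two faces, so some face $f$ contains $s$ but not $t$. It has $j\ge3$ trivalent vertices. They act on the two strings leaving $s$ by $c^*$, with $c$ as in Lemma \ref{polygon}(i). The rest of $D$ is the network obtained by shrinking $f$ to a pole, and has norm at most $1$. Hence $\|D\|\le\lambda$. Take the geometric mean of the two bounds.
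\end{proof}

\subsection{The relation with earlier work.}
The proofs in \cite{nogo} and \cite{KK} iterate a quadratic renormalization map, which relies on the self-similarity of the diagram of $\rho_{2^{-m}}$. Here the freedom to read a vertex in any direction takes its place. For closed quantum $SO(3)$ diagrams, the bound $|Z|\le d$ is the inequality for chromatic polynomials of Agol and Krushkal \cite[Theorem 4.1]{AK}. Cutting along twins is dual to cutting two triangulations of a polygon along their common diagonals, as in \cite{STT}.

Three more ideas are borrowed below. Powers of a ladder were used to study single elements in \cite{AJ} and \cite{A}. The invariance of $\Omega$ under $\Gamma$ is in \cite{OS} (see also \cite{wys}). The copy of the group $F_4$ which appears when $\kappa=1$ is the one found by Ren \cite{Ren} for $3$-colourings.

\section{The no-go theorems.}
\subsection{Decay of coefficients.}
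\begin{theorem}\label{decay}
For any $R$ and $V$, any $k\ge2$, $\xi,\eta\in\h_k$ and $g\in T$,
$$|\langle\pi(g)\xi,\eta\rangle|\le\kappa^{\ell(g)/240-2^{k-2}}\|\xi\|\|\eta\| .$$
\end{theorem}
\begin{proof}
Put $K=2^k$ and take the graph and the tangle $D$ of \ref{coefficients}. Cut every pair of twins neither of which is an edge of a base. The resulting \emph{pieces} form a tree. Each base lies in a single piece, and we call these one or two pieces \emph{polar}. If a pair of twins is left uncut, the blocks on both sides of it contain a vertex of a base. So every non-polar piece is a block, and every block of a polar piece contains a vertex of a base. There are at most $2K$ blocks of the latter kind.

Shrink the bases to poles. A non-polar leaf $B$ of the tree of pieces lies in a disc with two boundary points. As $\dim P_2=1$, it equals $Z(B)/d$ times a string. Removing such leaves repeatedly, we are left with the path of pieces joining the polar ones. These are concentric annuli, separated by circles which cross two strings. Thus $D$ is a product of scalars $Z(B)/d$ and of networks, with bivalent poles on the new rungs belonging to those circles. By Lemma \ref{block}, a non-polar block contributes a factor at most $1$ to $\|D\|$, and at most $\lambda^{(N(B)+1)/10}$ if it is nontrivial.

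In the polar networks, one edge of each remaining pair of twins has been shrunk. So a face containing no pole shares at most one edge with any other face. Consider the non-quadrilateral faces of the nontrivial blocks of the polar pieces, and write $\sum'$ for summation over those blocks. At most $6(K-2)$ of these faces contain a vertex of a base, and at most $4$ contain a bivalent pole. The others do not border an uncut pair of twins, so they are faces of the polar networks, and they are good. By Proposition \ref{good}, the polar networks contribute at most $\lambda^e$, where
$$e=\tfrac15\max\Big(0,{\sum}'N(B)-6K\Big)\ge\tfrac1{10}\Big({\sum}'(N(B)+1)-8K\Big).$$
Multiplying the contributions and using Lemma \ref{count}, we get $\|D\|\le\lambda^{\ell(g)/60-K}$.
\end{proof}

\begin{corollary}\label{vanish}
Suppose $\kappa<1$.
\begin{enumerate}[(i)]
\item If $g_n\in T$ converges to a homeomorphism not in $T$, then $\pi(g_n)\to0$ weakly.
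\item $\pi(\rho_r)\to0$ weakly as the denominator $q$ of $r$ tends to infinity, in particular as $0\ne r\to0$. On each $\h_k$ the coefficients are $O(\kappa^{q/240})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Propositions \ref{homeo} and \ref{rotation} and the density of $\bigcup\h_k$.
\end{proof}

\subsection{The weak closure.}
In this subsection $R$ is symmetric and, as in \cite{annular}, the $V_n$ are finite dimensional. So the unit ball of $B(\h)$ is compact and metrizable in the weak topology. All the $x_v$ equal the self-adjoint contraction
$$x=(1\otimes R^*)(R\otimes1),$$
and $\kappa=1$ if and only if $x^3=x$. A run of $m$ rungs in a straight chain is the operator $x^m$.

Let $E$ be the projection onto $\h_1=V_2$. By \ref{coefficients}, the compressions of $\pi(a)$ and $\pi(a^2)$ to $\h_1$ are $x$ and $x^2$. The unitary $\pi(\rho)$ preserves $\h_1$, and we put $x'=\pi(\rho)x\pi(\rho)$. The inner rungs of an essential twin chain act on $V_2$ by $x$ or $x'$, according to their strip.

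\begin{lemma}\label{W}
Let $W$ be the space of vectors in $\h_1$ fixed by $\pi(\Gamma(2))$. It is invariant under $\pi(\Gamma)$, $x$ and $x'$. On $\h_1\ominus W$ we have $\|xx'\|=\|x'x\|<1$.
\end{lemma}
\begin{proof}
For $v\in\h_1$ the conditions $\|xv\|=\|v\|$, $x^2v=v$ and $\pi(a^2)v=v$ are equivalent, and they imply $\pi(a)v=xv\in\h_1$. Since $\Gamma(2)$ is normal, $W$ is invariant under $\pi(a)$ and $\pi(\rho)$, and hence under $x$ and $x'$. If $\|x'xv\|=\|v\|$, then $xv$ is fixed by $x^2$ and $x'^2$. So $xv\in W$ and $v=x^2v\in W$. As $\h_1$ is finite dimensional, the last assertion follows.
\end{proof}

\begin{theorem}\label{closure}
Let $R$ be symmetric, $d>1$ and $\h\ne0$.
\begin{enumerate}[(i)]
\item If $\kappa<1$, the weak closure of $\pi(T)$ is countable. Its only unitary elements are those of $\pi(T)$, and $\pi(T)$ is discrete. A strongly continuous one-parameter unitary group made of scalar multiples of elements of the closure consists of scalars.
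\item If $\kappa=1$, then $\pi(T)$ is not discrete and its weak closure is uncountable. If also $V=\mathcal P$, every homeomorphism of the circle is a limit of elements of $T$ which fix $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Let $\mathcal C$ be the set of weak limits of sequences $\pi(g_n)$ of the following kind: $g_n$ has a graph $G_n$ which is covered, apart from boundedly many vertices, by boundedly many disjoint chains, each either straight or an inessential twin chain.

\emph{Step 1: $\mathcal C$ is countable.} We may assume that the number of chains is constant and that their lengths tend to infinity. Fix $k$ and $\xi,\eta\in\h_k$. To compute the coefficient we insert bigons until both trees contain $S_k$. These bigons and the bases involve only vertices within $k$ steps of the roots of their tree, and the rungs at those vertices.

An inessential twin chain has all four roots on one side. For large $n$, whatever lies beyond its last pair of twins is therefore a scalar times a string. After this replacement the inner rungs form a nest of bigons inserted in a rung. So the coefficient is that scalar times the coefficient of an element of $T$, and neither depends on the strips in which the inner rungs lie. We may thus move all the inner rungs into one strip. This changes $g_n$ but not the weak limit. Doing so for each such chain, we may assume that all the chains are straight.

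Pass to a subsequence in which $G_n$ is obtained from one rooted graph $G$ by prolonging specified straight chains to lengths $m_{n,i}\to\infty$, whose parities do not depend on $n$. For large $n$, $\langle\pi(g_n)\xi,\eta\rangle$ is a multilinear function of the operators $x^{m_{n,i}-2k-1}$ formed by the middle rungs. The function depends only on $G$, its chains, $k$, $\xi$ and $\eta$. Since $x$ is a self-adjoint contraction, $x^m$ converges along each parity of $m$. So the weak limit is determined by $G$, its chains and the parities, and there are countably many possibilities.

\emph{Step 2: the other limits.} Let $\pi(g_n)\to A\ne0$ weakly. By Theorem \ref{decay}, $\ell(g_n)$ is bounded, so Lemma \ref{chains} applies. If the number of turns in essential twin chains is bounded, we divide those chains at their turns into straight ones and find $A\in\mathcal C$.

Otherwise, along a subsequence, some essential twin chain contains a pair of twins such that the number of turns on each side of it tends to infinity. Cut this pair. One of the two graphs contains the roots of $S$. Insert a bigon in its new rung and take the ends of the new northern edge as northern roots, to get a graph of some $g_n'\in T$. The other graph similarly gives $g_n''$, with southern roots at the cut. Both have complexity at most $\ell(g_n)$. If the new roots are ordered consistently, then for $\xi,\eta\in\h_k$ and large $n$,
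$$\langle\pi(g_n)\xi,\eta\rangle=\langle\pi(g_n'')E\pi(g_n')\xi,\eta\rangle ,$$
since the two sides have the same diagram once the inserted bigons are removed.

The vector $E\pi(g_n')\xi$ results from applying a word in $x$ and $x'$ to a vector of norm at most $\|\xi\|$. The number of alternations in the word tends to infinity. By Lemma \ref{W}, the component of this vector orthogonal to $W$ tends to zero. So, with $E_W$ the projection onto $W$,
$$A=\lim\pi(g_n'')E_W\pi(g_n').$$

Choose $\gamma_n',\gamma_n''\in\Gamma$ which move the new roots so that, in the graphs of $\gamma_n'g_n'$ and of $g_n''\gamma_n''$, one block contains both a northern and a southern root. These elements have bounded complexity and no essential twin chains. So along a subsequence their images converge weakly to some $A',A''\in\mathcal C$. The operator $Y=\pi(\gamma_n'')^{-1}E_W\pi(\gamma_n')^{-1}$ lies in the set $\pi(\Gamma)E_W$, which has at most six elements, so we may assume it is constant. It has finite rank, hence $A=A''YA'$. This proves that the weak closure is countable.

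\emph{Step 3: unitaries.} The weak and strong topologies agree on the unitary group, which is Polish. The closure of $\pi(T)$ in it is countable, so by Baire's theorem it is discrete, and therefore equal to $\pi(T)$. Finally, for a one-parameter group $U_t$ as in the statement, the set of $t$ for which $U_t$ is scalar is a closed subgroup of countable index in $\mathbb R$. So it is $\mathbb R$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $C=(R\otimes R)R\in\Hom(1,4)$, and let $C_i\in\Hom(1,7)$ be $C$ with a second copy of $C$ on its $i$th output. After removing bigons, the diagram of $\Tr(C_{i+1}^*C_i)$ is a cube for $i=1,3$ and a hexagonal prism for $i=2$. Their values are $\Tr(x^4)$ and $\Tr(x^6)$. Since $x^3=x$, both equal $\Tr(x^2)=d$. The $C_i$ are isometries, so
$$C_1=C_2=C_3=C_4 .$$

Let $f_j\ne1$ be the element of $T$ supported on $[0,2^{-j}]$ and given there by the trees of $C_1$ and $C_2$. It fixes $\h_j$ pointwise, so $\pi(f_j)\to1$ strongly. We claim that $\pi(f_j)\ne1$. As $T$ is simple \cite{CFP}, it suffices to show that $\pi$ is nontrivial.

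Put $p=RR^*$. A copy of $a$ rescaled to $[0,2^{-j}]$ compresses to the scalar $R^*xR=\Tr(xp)/d$ on $\h_j$. If $\pi$ were trivial we would have $\Tr(xp)=d=\|x\|_2\|p\|_2$, so $x=p$. Since $x\Omega=\Omega$, the element $v=R^*\Omega\in P_1$ would be a unit vector. Then $vv^*\in P_2$ would be a projection of trace $1$, forcing $d=1$. This proves the claim. So the closure of $\pi(T)$ in the unitary group has no isolated points and is uncountable.

Now let $V=\mathcal P$. Any two quaternary trees built from the same number of copies of $C$ give the same operator. This follows by induction. Any two adjacent leaves are siblings in some quaternary tree of the given size, so by $C_i=C_{i+1}$ it does not matter where the last copy is attached. Hence $\Omega$ is fixed by the group $F_4$ of pairs of quaternary trees, acting on $[0,\frac12]$.

This group is dense in the homeomorphisms of $[0,\frac12]$. Indeed, divide the interval into $4^n$ equal parts and take two increasing lists, of equal length, of interior division points with indices divisible by $3$. Corresponding gaps contain the same number of parts modulo $3$. Repeated quartering makes these numbers equal, and gives an element of $F_4$ carrying one list to the other.

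The group $\Gamma$ also fixes $\Omega$, and the three translates of $(0,\frac12)$ under the element $\rho a$ of order $3$ cover the circle. Homeomorphisms supported in the arcs of an open cover generate all homeomorphisms. So the stabiliser of $\Omega$ is dense.
\end{proof}

\subsection{The Temperley-Lieb spin chains.}
Let $\delta=2\cos\pi/n$ with $n\ge5$, or $\delta\ge2$. Let $\mathcal Q$ be the positive definite quantum $SO(3)$ planar algebra used in \cite{nogo}. It has $d=\delta^2-1$ and $\dim Q_2=1$, and its normalised trivalent vertex $R$ is symmetric. Let $e=\Omega\Omega^*$ and $p=RR^*$. The skein relation of \cite{MPS} reads
$$x=e+\frac{d-2}{d-1}\,p-\frac1{d-1}(1-e-p).$$
The projections $e$, $p$ and $1-e-p$ are orthogonal, with traces $1$, $d$ and $d^2-d-1$. Hence
$$\kappa=\frac{\Tr(x^4)}d=1-\frac{(d-2)(3d-5)}{(d-1)^3}.$$
For $n=5$ we have $d=\frac{1+\sqrt5}2<\frac53$, for $n=6$ we have $d=2$, and otherwise $d>2$. This proves the following.

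\begin{corollary}
For $\mathcal Q$, Corollary \ref{vanish} and Theorem \ref{closure}(i) apply for all $\delta\ge2$ and for $\delta=2\cos\pi/n$ with $n=5$ or $n\ge7$. For $n=6$, Theorem \ref{closure}(ii) applies.
\end{corollary}

The value $n=5$ is listed as an exception in \cite{nogo}. The iteration there is carried out on the coefficients of three diagrams in $Q_4$. For $n=5$ these are linearly dependent in the positive definite quotient, where $e+p=1$.

Exponential decay in $\ell$ cannot be improved. Let $g$ be a product of $m$ copies of $a$, rescaled to disjoint standard intervals. Its nontrivial blocks are $m$ tetrahedra, so $\ell(g)=4m$, while $\langle\pi(g)\Omega,\Omega\rangle=(\frac{d-2}{d-1})^m$.

The order is also exact for rotations when $d=3$. By Penrose's formula \cite{Pen}, if $r$ has denominator $q\ge4$ then $3\cdot2^{q-2}\langle\pi(\rho_r)\Omega,\Omega\rangle$ is the number of edge $3$-colourings of the smallest graph of $\rho_r$. By the four colour theorem there are at least six. As $\kappa=\frac12$,
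$$2^{3-q}\le\langle\pi(\rho_r)\Omega,\Omega\rangle\le2^{1-q/240}.$$

\subsection{Tensor planar algebras.}\label{tensors}
We now drop the assumption $\dim P_2=1$ and put $z=(1\otimes R^*)(R\otimes1)$. It is shown in \cite{KK} that $\|z\|<1$ for almost every isometry $R$ in a tensor planar algebra.

\begin{theorem}\label{tensor}
Suppose $\|z\|<1$. If $g_n\in T$ converges to a $C^1$ diffeomorphism $h$ which is not a dyadic rotation, then $\pi(g_n)\to0$ weakly. Also $\pi(\rho_r)\to0$ weakly as the denominator of $r$ tends to infinity.
\end{theorem}
\begin{proof}
A \emph{cherry} is a vertex of $S$ carrying two rungs. Let $c(g)$ be the number of cherries in the smallest graph of $g$. Inserting bigons does not decrease this number.

Let $\xi,\eta\in\h_k$ be unit vectors, $K=2^k$, and take the smallest graph of $g$ containing both bases. At least $c(g)-2K$ of its cherries lie outside the southern base and have no rung ending in the northern base. By minimality none of these belongs to a bigon.

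Evaluate $D$ by applying the southern vertices from the largest interval to the smallest, then the northern vertices from smallest to largest. But postpone each of these cherries until just before the first northern vertex which uses one of its rungs. The cherry and that vertex share exactly one string, so they form $z$ or $z^*$. A northern vertex serves at most two cherries. Hence, if $c(g)>2K$,
$$|\langle\pi(g)\xi,\eta\rangle|\le\|z\|^{c(g)/2-K}.$$
If $r$ has denominator $q\ge4$, then $c(\rho_r)=q/2$, which gives the second assertion.

It remains to show that $c(g_n)\to\infty$. If not, pass to a subsequence in which the number of cherries is constant and each is either a fixed interval or shrinks to a point. Let $X$ be the finite set of these points. Every vertex of $S$ contains a cherry. So a sufficiently short standard interval $I$ disjoint from $X$ is not a vertex of $S$ for large $n$. Then $g_n$ maps $I$ affinely onto a standard interval, and so does $h$. Thus $h'$ is locally constant off $X$. Being continuous it is constant, so $h$ is a rotation. The rotation is dyadic because $h(I)$ is standard, a contradiction.
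\end{proof}

\appendix
\section{Conventions on planar algebras.}
See \cite{pa} and the appendices of \cite{nogo} for definitions. Our planar algebras are unshaded and positive definite. The space $P_n$ of elements with $n$ boundary points is finite dimensional, $P_0=\mathbb C$, and a closed string has value $d$. If $\dim P_2=1$, cutting an outer string of a closed diagram leaves a multiple of a single string. So the value of a closed diagram depends only on its isotopy class on the sphere.

With $m$ points at the bottom and $n$ at the top, $P_{m+n}$ is written $\Hom(m,n)$. These spaces form a C$^*$-category, with operator norm $\|\cdot\|$ and with $\otimes$ denoting juxtaposition. Closing up the strings gives a faithful positive trace $\Tr$. We put $\|y\|_p=\Tr((y^*y)^{p/2})^{1/p}$. The number $\|y\|_2^2$ is the value of $y$ glued to its mirror image, so it does not depend on which points are inputs. If $\dim P_2=1$ and $y\in\Hom(1,n)$, then $y^*y$ is a scalar, and so
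\begin{equation}\label{oneinput}
y^*y=d^{-1}\|y\|_2^2\cdot1,\qquad\|y\|=\|y\|_2/\sqrt d .
\end{equation}

An annular Hilbert representation \cite{annular} is a family of Hilbert spaces $V_n$ on which labelled annular tangles act, compatibly with gluing and $*$, the rotation by $2\pi$ acting trivially. The planar algebra itself is an example. Acting on $m$ consecutive strings is a $*$-representation of the C$^*$-algebra $\Hom(m,m)$. Applying this to $y^*y$, we see that $y\in\Hom(m,n)$ acts on consecutive strings with norm at most $\|y\|$.

\begin{thebibliography}{99}
\bibitem{AK} I. Agol and V. Krushkal, \emph{Tutte relations, TQFT, and planarity of cubic graphs}, arXiv:1512.07339.
\bibitem{A} V. Aiello, \emph{Irreducibility of Thompson group $F$ representations from quantum $SO(3)$ categories}, arXiv:2612.12090.
\bibitem{AJ} V. Aiello and V. F. R. Jones, \emph{On spectral measures for certain unitary representations of R. Thompson's group $F$}, arXiv:1905.05806.
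\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.
\bibitem{JLW} C. Jiang, Z. Liu and J. Wu, \emph{Noncommutative uncertainty principles}, arXiv:1408.1165.
\bibitem{pa} V. F. R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.
\bibitem{annular} V. F. R. Jones, \emph{The annular structure of subfactors}, Monogr. Enseign. Math. 38 (2001), 401--463.
\bibitem{nogo} V. F. R. Jones, \emph{A no-go theorem for the continuum limit of a periodic quantum spin chain}, arXiv:1607.08769.
\bibitem{wys} V. F. R. Jones, \emph{Irreducibility of the Wysiwyg representations of Thompson's groups}, arXiv:1906.09619.
\bibitem{KK} A. Kliesch and R. K\"onig, \emph{Continuum limits of homogeneous binary trees and the Thompson group}, arXiv:1805.04839.
\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, \emph{An algorithm for planarity testing of graphs}, Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.
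\bibitem{MPS} S. Morrison, E. Peters and N. Snyder, \emph{Categories generated by a trivalent vertex}, Selecta Math. 23 (2017), 817--868.
\bibitem{OS} T. J. Osborne and D. E. Stiegemann, \emph{Quantum fields for unitary representations of Thompson's groups $F$ and $T$}, arXiv:1903.00318.
\bibitem{Pen} R. Penrose, \emph{Applications of negative dimensional tensors}, Combinatorial Mathematics and its Applications, Academic Press, 1971, 221--244.
\bibitem{Ren} Y. Ren, \emph{From skein theory to presentations for Thompson group}, arXiv:1609.04077.
\bibitem{STT} D. D. Sleator, R. E. Tarjan and W. P. Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988), 647--681.
\end{thebibliography}
\end{document}
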